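\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Determination of the Boltzmann collision operator]{Determination of the Boltzmann collision operator from full data and from one measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stationary nonlinear Boltzmann equation in a bounded domain of $\R^n$, $n\ge2$. We show that the incoming-to-outgoing map determines the collision kernel exactly up to the exchange of the two outgoing particles. No monotonicity or symmetry is assumed. The kernel may depend on position, and hard spheres and cutoff hard and soft potentials are allowed. We give a reconstruction formula and, under the integrability condition of Lai, Uhlmann and Yang, a two-sided Lipschitz estimate. For position-independent kernels with a prescribed majorant, we show that one generic continuous incoming datum already determines the collision operator. If the kernel is Galilean invariant, the response need only be recorded near one strictly convex boundary point.
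\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
In the Boltzmann description of a dilute gas, all information about the interaction of the molecules is carried by the collision operator
\begin{equation}\label{Q}
Q(F,F)(x,v)=\int_{\R^n}\int_{\Sph}B(x,v,u,\omega)\big[F(x,u')F(x,v')-F(x,u)F(x,v)\big]\,d\omega\,du,
\end{equation}
where $u'=u-[(u-v)\cdot\omega]\omega$ and $v'=v+[(u-v)\cdot\omega]\omega$. For hard spheres the collision kernel $B$ is a multiple of $|(v-u)\cdot\omega|$. Other standard models are surveyed in \cite{V}. For a real gas the kernel has to be inferred from experiments. We ask how much of it can be seen from outside the gas, and how many experiments are needed.

\subsection{Inverse problem}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary and outer unit normal $n(x)$. It need not be convex. Put $\Gamma_\pm=\{(x,v)\in\p\Omega\times\R^n:\pm n(x)\cdot v>0\}$ and consider
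\begin{equation}\label{BVP}
v\cdot\nabla_xF=Q(F,F)\quad\text{in }\Omega\times\R^n,\qquad F=g\quad\text{on }\Gamma_-.
\end{equation}
The problem is to recover $B$ from the map $\A:g\mapsto F|_{\Gamma_+}$.

For the linear transport equation this question is well understood; see \cite{CS,SU,BJ}. For \eqref{BVP} it was posed by Lai, Uhlmann and Yang \cite{LUY}, who used the higher-order linearization method of \cite{KLU}. They consider continuous kernels, independent of $x$, such that
\begin{equation}\label{LUYcond}
\iint|B(v,u,\omega)|\,d\omega\,du\le M|v|.
\end{equation}
(This is their condition (1.5), with the exit time replaced by $1/|v|$.) Their main theorem states that $\A_1=\A_2$ on all small continuous data, together with $B_1\ge B_2$, implies $B_1=B_2$. For symmetric kernels they also derive a formula for a weighted sum of two values of $B$. No nonzero kernel of the form $B(v-u,\omega)$ satisfies \eqref{LUYcond}.

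The later results known to us concern time-dependent equations. Li and Ouyang \cite{LO} linearize at a Maxwellian in a strictly convex domain of $\R^3$. They recover the symmetrization of a cutoff hard potential kernel $|v-u|^\gamma q_0(\theta)$. Lai and Yan \cite{LY} prove logarithmic stability for the factor $\Phi$ in a kernel $\Phi(t,x,|v|)\Psi(v,u,\omega)$ with $\Psi$ known. Lin and Liu \cite{LL} recover a position-dependent reaction kernel in a mixture of four species, using fast pulses and assuming that the elastic kernels are known. See also \cite{BKLL} for the relativistic equation and \cite{LZ} for the BGK model. The results of \cite{LUY,LO,LY,LL} all use infinitely many incoming data.

\subsection{Main results}
Write $\widehat z=z/|z|$ and $\xi=\widehat{v-u}$. The \emph{symmetrized kernel} of $B$ is
\begin{equation}\label{b}
b(x,v,u,\sigma)=\frac14\sum_{\pm}\frac{B(x,v,u,\widehat{\xi\pm\sigma})+B(x,v,u,-\widehat{\xi\pm\sigma})}{|\xi\pm\sigma|^{n-2}},\qquad\sigma\in\Sph .
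\end{equation}
It is the even part of the kernel in the usual $\sigma$-representation. It is classical that $Q(F,F)$ depends on $B$ only through $b$; see \cite{V} and Section~\ref{ss:op}.

Fix $\beta\ge0$ and set
\[
\mu(v)=e^{-\beta|v|^2},\qquad \nu(x,v)=\iint|B(x,v,u,\omega)|\,\mu(u)\,d\omega\,du .
\]
A real Borel kernel $B$ is \emph{admissible} if there are $M>0$ and $\eta\ge0$ such that, for all $x\in\Omega$ and $v\ne0$:
\begin{itemize}
\item[(A1)] if $|v|\ge\eta$, then $\nu(x,v)\le M|v|$;
\item[(A2)] if $|v|<\eta$, then $B(x,v,\cdot,\cdot)\ge0$, $\nu(x,v)\le M$, and
\[
\iint_{\min(|u|,|u'|,|v'|)<\eta}B\,\mu(u)\,d\omega\,du\le10^{-3}\,\nu(x,v).
\]
\end{itemize}
Every kernel satisfying \eqref{LUYcond} is admissible with $\eta=0$, for any $\beta\ge0$. For $\beta>0$, hard spheres and all cutoff hard and soft potentials are admissible (Lemma~\ref{lem:phys}). When two kernels are compared we use a common $M$.

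We use the positive incoming data
\[
g=\eps\mu h,\qquad h\in\HH:=C(\Gamma_-;[1,2]),\qquad 0<\eps\le\eps_0:=\frac{10^{-6}}{M\diam\Omega}.
\]
The set $\HH$ is a complete metric space in the supremum norm. Theorem~\ref{thm:wp} shows that $\A(g)$ is well defined for these data.

\begin{theorem}[Uniqueness]\label{thm:uniq}
For admissible kernels $B_1,B_2$ the following are equivalent.
\begin{enumerate}
\item There is $\eps_1\in(0,\eps_0]$ such that $\A_1(\eps\mu h)=\A_2(\eps\mu h)$ a.e.\ on $\Gamma_+$ for all $h\in\HH$ and $0<\eps\le\eps_1$.
\item $b_1=b_2$ a.e.\ in $\Omega\times\R^n\times\R^n\times\Sph$.
\end{enumerate}
\end{theorem}

\begin{remark}
The weights in \eqref{b} are positive. Hence $b_1=b_2$ gives $B_1=B_2$ a.e.\ if $B_1\ge B_2$, or if both kernels are independent of $\omega$. Taking $\beta=\eta=0$, we recover the uniqueness results of \cite{LUY}.

In general $b$ cannot be replaced by $B$. Let $a(v,u)\ge0$ be smooth, symmetric, nonzero, and compactly supported in $\{v\ne0,\ u\ne0,\ u\ne v\}$. For $|t|\le1$ put
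\[
B_t=a(v,u)\,|\xi\cdot\omega|^{n-2}\big(1+t-2t(\xi\cdot\omega)^2\big).
\]
These distinct kernels are continuous, nonnegative, even in $\omega$ and symmetric in $(u,v)$, and they satisfy \eqref{LUYcond}. All of them have $b=2^{2-n}a$.
\end{remark}

Theorem~\ref{thm:uniq} is constructive; see Proposition~\ref{prop:rec}. To state the stability result, let $\tau_\pm(x,v)=\inf\{s>0:x\pm sv\notin\Omega\}$ and put
\begin{align*}
\|Q_1-Q_2\|&=\esssup_{(x,v)\in\Gamma_+}\int_0^{\tau_-(x,v)}\sup_{|\phi|\le1}\frac{|(Q_1-Q_2)(\mu\phi,\mu\phi)(x-sv,v)|}{\mu(v)}\,ds,\\
d_\eps&=\sup_{h\in\HH}\big\|\mu^{-1}\big(\A_1(\eps\mu h)-\A_2(\eps\mu h)\big)\big\|_{L^\infty(\Gamma_+)} .
\end{align*}
Here $\phi$ runs over Borel functions of the velocity. The supremum over $\phi$ is taken inside the integral, so no cancellation along a chord can occur.

\begin{theorem}[Stability]\label{thm:stab}
Let $B_1,B_2$ be admissible with $\eta=0$. For every fixed $\eps\in(0,\eps_0]$,
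\begin{equation}\label{lip}
\tfrac1{13}\,\|Q_1-Q_2\|\le\eps^{-2}d_\eps\le5\,\|Q_1-Q_2\|.
\end{equation}
Moreover, let $Z\subset\{(x,v,u,\sigma):x\in\Omega,\ v\ne0,\ u\ne v\}$ be compact and nonempty, and let $0<\alpha\le1$. If the $C^\alpha$ norm of $b_1-b_2$ in a fixed neighborhood of $Z$ is at most $A$, then
\begin{equation}\label{hol}
\sup_Z|b_1-b_2|\le C\,(\eps^{-2}d_\eps)^{\alpha/(2n+\alpha)}.
\end{equation}
The constant depends only on $\Omega,\beta,\alpha,A,Z$ and the neighborhood. The exponent cannot be increased.
\end{theorem}

Our last theorem concerns kernels independent of $x$, as in \cite{LUY}. Fix any Borel function $\bar B(v,u,\omega)\ge0$ such that
\[
\bar\nu(v):=\iint\bar B(v,u,\omega)\mu(u)\,d\omega\,du<\infty\qquad\text{for each }v.
\]
Let $\mathcal B$ be the set of admissible kernels $B(v,u,\omega)$ with two properties: $|B|$ is bounded by some multiple of $\bar B$, and $v\mapsto B(v,v+\cdot,\cdot)$ is continuous into $L^1_{\rm loc}(\R^n\times\Sph)$. For example, take $\beta>0$ and
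\[
\bar B=e^{|v|+|u|}\Big(1+|v-u|^{-n}\big(1+|\log|v-u||\big)^{-2}\Big).
\]
Then $\mathcal B$ contains all continuous admissible kernels $B(v,u,\omega)$ of polynomial growth. It also contains all kernels $|v-u|^\gamma q(\xi\cdot\omega)$ with $-n<\gamma\le1$ and $q\ge0$ bounded.

We call $x_0\in\p\Omega$ \emph{strictly convex} if all principal curvatures at $x_0$ are positive. Every bounded smooth domain has such points.

\begin{theorem}[One measurement]\label{thm:one}
There is a dense $G_\delta$ set $\HH_*\subset\HH$, depending only on $\Omega$, $\beta$ and $\bar B$, with the following property. Let $h\in\HH_*$, $B_1,B_2\in\mathcal B$, $0<\eps\le\eps_0$, and $g=\eps\mu h$.
\begin{enumerate}
\item If $\A_1(g)=\A_2(g)$, then $b_1=b_2$ a.e.
\item If $B_j=B_j(v-u,\omega)$ for $j=1,2$, it is enough that $\A_1(g)(x,v)=\A_2(g)(x,v)$ for $x$ in some neighborhood of one strictly convex point.
\end{enumerate}
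\end{theorem}

Here equality of the measurements is pointwise, as in \cite{LUY}. For measurable kernels that depend on $x$, no finite number of measurements suffices (Remark~\ref{rem:finite}).

Theorems~\ref{thm:uniq} and \ref{thm:stab} start from the second-order linearization used in \cite{LUY}. The additional observation is that a free solution can be prescribed arbitrarily along a chord, at all velocities not parallel to it. To pass to a fixed amplitude we absorb multiple collisions by smallness, as is done for linear transport in \cite{SU}. Theorem~\ref{thm:one} uses no linearization in $\eps$. It rests on short chords near the boundary and on Baire's theorem. The idea of packing infinitely many experiments into one rough input is known for wave equations \cite{HLO,FK}.

We do not treat kernels without angular cutoff. We prove \eqref{lip} only for $\eta=0$; for $\eta>0$ we have the corresponding estimate for the quadratic term of $\A$ (Proposition~\ref{prop:key}). We do not know whether the datum in Theorem~\ref{thm:one} can be smooth, or independent of $\bar B$.

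\subsection{Outline}
Section~\ref{sec:pre} treats the collision operator and the forward problem. Theorem~\ref{thm:uniq} is proved in Section~\ref{sec:det}. Section~\ref{sec:rec} contains the reconstruction formula and the proof of Theorem~\ref{thm:stab}. Theorem~\ref{thm:one} is proved in Section~\ref{sec:one}.

\section{Preliminaries}\label{sec:pre}

\subsection{The collision operator}\label{ss:op}
With $\sigma=\xi-2(\xi\cdot\omega)\omega$ we have
\begin{equation}\label{sigma}
v'=\frac{v+u}2+\frac{|v-u|}2\sigma,\qquad u'=\frac{v+u}2-\frac{|v-u|}2\sigma .
\end{equation}
Off a null set the map $\omega\mapsto\sigma$ is two-to-one, with $\omega=\pm\widehat{\xi-\sigma}$ and
\[
d\sigma=2^{n-1}|\xi\cdot\omega|^{n-2}d\omega=2|\xi-\sigma|^{n-2}d\omega .
\]
The change $\sigma\mapsto-\sigma$ exchanges $u'$ and $v'$. Thus $B\,d\omega$ may be replaced by $b\,d\sigma$ whenever the integrand is a symmetric function of $u',v'$, in particular in \eqref{Q}. Also $\iint|b|\mu(u)\,d\sigma\,du\le\nu$. Every $b$ that is even in $\sigma$ arises from a kernel, namely $B=2^{n-2}|\xi\cdot\omega|^{n-2}b$.

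For bounded Borel functions $\phi,\psi$ of the velocity, set
\begin{gather*}
G(\phi,\psi)=\iint b\,\mu(u)\phi(u')\psi(v')\,d\sigma\,du,\qquad N(\phi)=\iint b\,\mu(u)\phi(u)\,d\sigma\,du,\\
\Q\phi=G(\phi,\phi)-\phi(v)N(\phi).
\end{gather*}
These are functions of $(x,v)$. For functions of $(x,v)$ we apply them at each fixed $x$. The form $G$ is symmetric, and $\Q$ vanishes on constants. Since $\mu(u')\mu(v')=\mu(u)\mu(v)$, we have $Q(\mu\phi,\mu\phi)=\mu\,\Q\phi$.

For fixed $v$ and $\sigma$, the Jacobians of $u\mapsto v'$ and $u\mapsto u'$ are $2^{-n}(1\mp\xi\cdot\sigma)$, which are nonzero a.e. So $G$ and $N$ do not change when their arguments are changed on a null set.

\begin{lemma}\label{lem:inj}
Fix $v$, and let $m\in L^1(\R^n\times\Sph)$ be even in $\sigma$. If $\iint m\,\phi(u')\phi(v')\,d\sigma\,du=0$ for all bounded Borel $\phi$, then $m=0$ a.e.
\end{lemma}

\begin{proof}
By evenness and polarization, the image of the measure $m\,d\sigma\,du$ under $(u,\sigma)\mapsto(u',v')$ vanishes on products of Borel sets. Hence it is zero. On $\{u\neq v\}$ this map has the continuous inverse $u=u'+v'-v$, $\sigma=\widehat{v'-u'}$. So $m=0$ a.e.
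\end{proof}

\begin{lemma}\label{lem:phys}
Let $\beta>0$ and $-n<\gamma\le1$, and let $q\ge0$ be such that $\omega\mapsto q(\xi\cdot\omega)$ is integrable on $\Sph$. If $0\le B\le|v-u|^\gamma q(\xi\cdot\omega)$ and $\inf_{x\in\Omega,\,|v|\le1}\nu(x,v)>0$, then $B$ is admissible.
\end{lemma}

\begin{proof}
We have $\nu\le C(1+|v|)$, so only the integral in (A2) needs attention. Let $|v|<\eta\le1$ and $z=u-v$. On the domain of integration,
\[
\min\big(|z|,\ |z\cdot\omega|,\ |z-(z\cdot\omega)\omega|\big)<2\eta .
\]
The integrand is at most $e^\beta e^{-\beta|z|^2/2}|z|^\gamma q(-\widehat z\cdot\omega)$. By dominated convergence the integral tends to zero with $\eta$, uniformly in $(x,v)$. The lower bound on $\nu$ now gives (A2) for small $\eta$.
\end{proof}

\subsection{Characteristics}
Let $\D$ be the set of $(x,v)\in(\Omega\times(\R^n\setminus\{0\}))\cup\Gamma_+\cup\Gamma_-$ such that $(x-\tau_-(x,v)v,v)\in\Gamma_-$. Put $\Gamma_+^\circ=\Gamma_+\cap\D$. We use three standard facts.
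\begin{itemize}
\item $\D$ is relatively open in $\overline\Omega\times\R^n$, and $\tau_-$ is continuous on $\D$. This follows from the implicit function theorem.
\item For every $x\in\overline\Omega$ we have $(x,u)\in\D$ for a.e.\ $u$. This is Sard's theorem for the map $y\mapsto\widehat{x-y}$ on $\p\Omega\setminus\{x\}$.
\item In the coordinates $(x-sv,v)$, with $(x,v)\in\Gamma_+$ and $0<s<\tau_-(x,v)$, Lebesgue measure on $\Omega\times\R^n$ is $(n(x)\cdot v)\,ds\,dS(x)\,dv$. So ``a.e.'' means the same as ``a.e.\ on a.e.\ chord''.
\end{itemize}
For $(x,v)\in\D$ set
\[
V_h(x,v)=h(x-\tau_-(x,v)v,v),\qquad Tw(x,v)=\int_0^{\tau_-(x,v)}w(x-sv,v)\,ds .
\]
If $h$ is continuous, so is $V_h$. With $F=\eps\mu f$ and $g=\eps\mu h$, we understand \eqref{BVP} as the equation
\begin{equation}\label{mild}
f=V_h+\eps\,T\Q f\quad\text{at every point of }\D .
\end{equation}
We define $\A(g)=\eps\mu f|_{\Gamma_+^\circ}$.

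\subsection{Well-posedness}
Slow particles spend a long time in $\Omega$, which is a familiar difficulty in the stationary theory; see \cite{AN,CHKS}. We keep the loss term in the exponent, as in \cite{KS}, and use (A2) to compare gain and loss. For a bounded function $w$ on $\D$ put
\begin{align*}
E[w]&=\exp(-\eps\,TN(w)),\\
R[w](x,v)&=\eps\int_0^{\tau_-(x,v)}e^{-\eps\int_0^sN(w)(x-tv,v)\,dt}\,G(w,w)(x-sv,v)\,ds,\\
\Phi w&=E[w]V_h+R[w].
\end{align*}
Along characteristics, $z=\Phi w$ solves $v\cdot\nabla_xz+\eps N(w)z=\eps G(w,w)$ with $z=h$ on $\Gamma_-$. So the bounded solutions of \eqref{mild} are the fixed points of $\Phi$.

\begin{theorem}\label{thm:wp}
Let $B$ be admissible, $0<\eps\le\eps_0$, and let $h:\Gamma_-\to[1,2]$ be Borel. Then \eqref{mild} has exactly one Borel solution with $|f|\le25$. It satisfies $f>0$ and $0<E[f]\le2$, and $\frac12\le f\le\frac52$ where $|v|\ge\eta$. Moreover $|\Phi^m1|\le25$ and $|f-\Phi^m1|\le C2^{-m}$ for all $m$, with an absolute constant $C$.
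\end{theorem}

\begin{proof}
Call $v$ \emph{fast} if $|v|\ge\eta$ and \emph{slow} otherwise. Put $\kappa=10^{-6}$. By (A1),
\begin{equation}\label{kappa}
\eps\,T\nu\le\kappa\quad\text{at fast velocities.}
\end{equation}
Let $X$ be the set of Borel functions $w$ on $\D$ such that $|w|\le25$ everywhere and $\frac12\le w\le\frac52$ at fast velocities. A solution with $|f|\le25$ satisfies $|f-V_h|\le1250\kappa$ at fast velocities, so it lies in $X$.

We first show that $\Phi$ maps $X$ into itself. Let $w\in X$. At fast velocities $|\Phi w|\le e^{25\kappa}(2+625\kappa)\le3$, and therefore $|\Phi w-V_h|\le(625+75)\kappa\le\frac12$. At slow velocities (A2) gives
\begin{equation}\label{slow}
N(w)\ge\big(\tfrac12\cdot0.999-0.025\big)\nu\ge\tfrac13\nu,\qquad |G(w,w)|\le\big(\tfrac{25}4+0.625\big)\nu\le21N(w).
\end{equation}
Hence $|\Phi w|\le2E[w]+21(1-E[w])\le21$ there. In both cases $0<E[w]\le2$.

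Next we show that $\Phi$ is a contraction for the norm
\[
\|w\|_*=\max\Big(10^3\sup_{\rm fast}|w|,\ \sup_{\rm slow}|w|\Big).
\]
Let $w_1,w_2\in X$ and $w=w_1-w_2$. The function $z=\Phi w_1-\Phi w_2$ vanishes on $\Gamma_-$ and solves $v\cdot\nabla_xz+\eps N(w_1)z=\eps S$, where
\begin{gather*}
S=G(w_1,w_1)-G(w_2,w_2)-(\Phi w_2)N(w),\\
|S|\le25\iint|b|\,\mu(u)\big(|w(x,u')|+|w(x,v')|+|w(x,u)|\big)\,d\sigma\,du .
\end{gather*}
At fast velocities $|S|\le75\nu\|w\|_*$, so $10^3|z|\le0.15\|w\|_*$ by \eqref{kappa}. At slow velocities, (A2) and \eqref{slow} give
\[
|S|\le75(10^{-3}+10^{-3})\nu\|w\|_*\le0.45N(w_1)\|w\|_* ,
\]
so $|z|\le0.45\|w\|_*$. Thus $\|z\|_*\le\frac12\|w\|_*$, and the contraction principle applies.

Finally, $G(w,w)\ge0$ at slow velocities when $w\ge0$. So the iterates $\Phi^m1$ are nonnegative, and $f\ge E[f]V_h>0$ at slow velocities.
\end{proof}

\section{Determination of the collision kernel}\label{sec:det}

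\subsection{Linearization}
For a bounded Borel function $p$ on $\Gamma_-$ define the quadratic form
\[
\Lambda p=(T\Q V_p)|_{\Gamma_+^\circ}.
\]

\begin{lemma}\label{lem:lin}
Let $B$ be admissible and let $h:\Gamma_-\to[1,2]$ be Borel. At every point of $\Gamma_+^\circ$,
\begin{equation}\label{lin}
\Lambda h=\lim_{\eps\to0}\frac{\A(\eps\mu h)-\eps\mu V_h}{\eps^2\mu}.
\end{equation}
If $|p|\le1$, then
\begin{equation}\label{pol}
\Lambda p=2\Lambda\big(\tfrac{3+p}2\big)+2\Lambda\big(\tfrac{3-p}2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $f_\eps$ solve \eqref{mild}. The quotient in \eqref{lin} equals $T\Q f_\eps$. We have $|f_\eps|\le25$ and $|f_\eps-V_h|\le1250\,\eps T\nu$, so $f_\eps\to V_h$ pointwise on $\D$. Dominated convergence gives \eqref{lin}. Identity \eqref{pol} is the parallelogram law, because $\Lambda$ vanishes on constants.
\end{proof}

\subsection{Free solutions along a chord}
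Let $\Pi_u$ be the orthogonal projection onto $u^\perp$.

\begin{lemma}\label{lem:free}
Fix $(x,v)\in\Gamma_+^\circ$, a number $c\in[-1,1]$, and a Borel function $\psi:\R\times\R^n\to[-1,1]$. Write $\psi_s=\psi(s,\cdot)$. There is a Borel function $p$ on $\Gamma_-$ with $|p|\le1$ such that
\begin{equation}\label{free}
\Lambda p(x,v)=\int_0^{\tau_-(x,v)}\big[G(\psi_s,\psi_s)-cN(\psi_s)\big](x-sv,v)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
For $y\in\R^n$ define
\begin{equation}\label{W}
W(y,u)=\psi\Big(\frac{(x-y)\cdot\Pi_uv}{|\Pi_uv|^2},\,u\Big)\ \text{ if }u\notin\R v,\qquad W(y,u)=c\ \text{ if }u\in\R v.
\end{equation}
This function is invariant under $y\mapsto y+tu$. So $V_p=W$ on $\D$ for $p=W|_{\Gamma_-}$. Moreover $W(x-sv,v)=c$, and $W(x-sv,u)=\psi(s,u)$ for $u\notin\R v$. As $n\ge2$, the line $\R v$ is a null set.
\end{proof}

In the rest of this section $\Q,G,N,\Lambda$ are formed with the difference $b=b_1-b_2$ of two admissible kernels. Formulas \eqref{pol} and \eqref{free} remain valid. Put
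\[
[\Q](x,v)=\sup_{|\phi|\le1}|\Q\phi(x,v)| ,
\]
and define $[G]$ and $[N]$ in the same way from $G(\phi,\phi)$ and $N(\phi)$. Setting $\phi(v)=0$ shows that
\begin{equation}\label{GQ}
[G]\le[\Q]\le[G]+[N].
\end{equation}

We shall use the Lebesgue--Hausdorff theorem in the following form \cite[\S11]{K}. If a class of functions from a metric space to a compact interval contains the continuous functions and is closed under pointwise limits of sequences, then it contains all Borel functions. Together with dominated convergence, it shows that the three suprema above may be taken over a fixed sequence $(\phi_i)$ dense in the unit ball of $C_0(\R^n)$. In particular they are Borel functions of $(x,v)$.

Fix also a countable set $\HH_0\subset\HH$, dense for locally uniform convergence, and put
\[
\lambda(x,v)=\sup_{h\in\HH_0}|\Lambda h(x,v)| .
\]

\begin{proposition}\label{prop:key}
At every point of $\Gamma_+^\circ$ we have $\frac14\lambda\le T[\Q]\le12\lambda$.
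\end{proposition}

\begin{proof}
The first inequality holds because $|V_h|\le2$. For the second, fix $(x,v)$. By the theorem just quoted, $|\Lambda h(x,v)|\le\lambda(x,v)$ for all Borel $h:\Gamma_-\to[1,2]$. By \eqref{pol}, $|\Lambda p(x,v)|\le4\lambda(x,v)$ whenever $|p|\le1$. Use \eqref{free} with $c=0$, and then subtract the two cases $c=\pm1$. For every Borel $\psi$ with $|\psi|\le1$ we obtain
\begin{align*}
\Big|\int_0^{\tau_-}G(\psi_s,\psi_s)(x-sv,v)\,ds\Big|&\le4\lambda(x,v),\\
\Big|\int_0^{\tau_-}N(\psi_s)(x-sv,v)\,ds\Big|&\le4\lambda(x,v).
\end{align*}
Fix a sign and an integer $I$. For each $s$, let $\psi_s$ be the first function among $0,\phi_1,\dots,\phi_I$ that maximizes $\pm G(\phi,\phi)(x-sv,v)$. This choice is Borel in $s$. Let $I\to\infty$ and add the results for the two signs. We get $T[G]\le8\lambda$. Since $N$ is linear, a single sign suffices for it, and $T[N]\le4\lambda$. Now use \eqref{GQ}.
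\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniq}}
Assume (1). Apply \eqref{lin} to both kernels, for $h\in\HH_0$ and along a sequence $\eps\to0$. Only countably many null sets occur, so $\lambda=0$ a.e.\ on $\Gamma_+$. By Proposition~\ref{prop:key} and \eqref{GQ}, $[G]=0$ a.e.\ in $\Omega\times\R^n$. Lemma~\ref{lem:inj} with $m=b\,\mu(u)$ gives (2).

Assume (2). If $w_1=w_2$ a.e., then $G_1(w_1,w_1)=G_2(w_2,w_2)$ and $N_1(w_1)=N_2(w_2)$ a.e. Hence $\Phi_1w_1=\Phi_2w_2$ on a.e.\ chord, including its endpoints. By induction this applies to the iterates $\Phi_1^m1$ and $\Phi_2^m1$. Letting $m\to\infty$ gives (1) with $\eps_1=\eps_0$. \qed

\section{A reconstruction formula and stability}\label{sec:rec}

\subsection{Recovery of $b$}
Fix $z_0=(x_0,v_0,u_0,\sigma_0)$ with $x_0\in\Omega$, $v_0\ne0$ and $u_0\ne v_0$. Let $u_0',v_0'$ be the corresponding velocities \eqref{sigma}. Let $\phi_r^1,\phi_r^2$ be the indicator functions of the balls of radius $4r$ about $u_0'$ and $v_0'$. These balls are disjoint for small $r$. Set
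\[
U_r(v)=\{(u,\sigma):\phi^1_r(u')\phi^2_r(v')=1\}.
\]
We use \eqref{sigma} and its inverse $u=u'+v'-v$, $\sigma=\widehat{v'-u'}$. For small $r$ and $|v-v_0|<r$, they show that $U_r(v)$ lies within distance $Cr$ of $(u_0,\sigma_0)$ and contains a ball of radius $r/C$ about that point. In particular
\begin{equation}\label{Ur}
|U_r(v)|\asymp r^{2n-1},\qquad G(\phi_r^1,\phi_r^2)(x,v)=\iint_{U_r(v)}b\,\mu(u)\,d\sigma\,du .
\end{equation}
The constants are locally uniform in $z_0$.

\begin{proposition}\label{prop:rec}
Let $B$ be admissible and let $b$ be continuous at $z_0$. Suppose that $x_0=x-s_0v_0$ with $(x,v_0)\in\Gamma_+^\circ$ and $0<s_0<\tau_-(x,v_0)$, which is the case for a.e.\ $(x_0,v_0)$. Let $p_r^\pm$ be the restriction to $\Gamma_-$ of \eqref{W}, with $v=v_0$, $c=0$ and
\[
\psi(s,u)=\mathbf 1_{\{|s-s_0|<r\}}\,(\phi_r^1\pm\phi_r^2)(u).
\]
Then
\[
b(z_0)=\lim_{r\to0}\frac{(\Lambda p_r^+-\Lambda p_r^-)(x,v_0)}{8r\,|U_r(v_0)|\,\mu(u_0)},
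\]
where $\Lambda p_r^\pm$ is computed from $\A$ by \eqref{lin} and \eqref{pol}.
\end{proposition}

\begin{proof}
By \eqref{free}, the numerator is $4\int_{|s-s_0|<r}G(\phi_r^1,\phi_r^2)(x-sv_0,v_0)\,ds$. By \eqref{Ur}, the quotient is therefore the mean value of $b\,\mu(u)/\mu(u_0)$ over a set that shrinks to $z_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}
Let $\Q=\Q_1-\Q_2$ and $D=\|Q_1-Q_2\|$. Thus $D=\esssup_{\Gamma_+}T[\Q]$, which is finite by (A1). Fix $h\in\HH$ and let $f_1,f_2$ be the two solutions. All velocities are fast, so $|f_j|\le\frac52$. By \eqref{kappa}, $|f_j-V_h|\le13\kappa$, where $\kappa=10^{-6}$. We have
\begin{equation}\label{diff}
f_1-f_2=\eps\,T\Q f_1+\eps\,T(\Q_2f_1-\Q_2f_2).
\end{equation}
Let $\rho=\|f_1-f_2\|_{L^\infty(\Omega\times\R^n)}$. Then $|\Q_2f_1-\Q_2f_2|\le10\nu_2\rho$ a.e., so the last term in \eqref{diff} is at most $10\kappa\rho$ on a.e.\ chord. Therefore $\rho\le\frac{25}4\eps D+10\kappa\rho$, which gives $\rho\le7\eps D$.

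By polarization, the symmetric bilinear form of $\Q$ at $(x,v)$ has norm at most $2[\Q](x,v)$. Applying it to $f_1+V_h$ and $f_1-V_h$ gives $|\Q f_1-\Q V_h|\le130\kappa[\Q]$. Returning to \eqref{diff}, we find
\begin{equation}\label{rem}
|f_1-f_2-\eps\Lambda h|\le200\kappa\,\eps D\quad\text{a.e.\ on }\Gamma_+ .
\end{equation}
Recall that $d_\eps=\eps\sup_h\|f_1-f_2\|_{L^\infty(\Gamma_+)}$. Since $|\Lambda h|\le4D$ a.e., \eqref{rem} gives the upper bound in \eqref{lip}. Using \eqref{rem} for the countably many $h\in\HH_0$, we get $\lambda\le\eps^{-2}d_\eps+200\kappa D$ a.e. Proposition~\ref{prop:key} then yields $D\le12\eps^{-2}d_\eps+2400\kappa D$. This is the lower bound.

For \eqref{hol}, let $b=b_1-b_2$, $z_0\in Z$ and $t=|b(z_0)|>0$. Take $r=c\,t^{1/\alpha}$ with $c$ small. If $|x-x_0|<r$ and $|v-v_0|<r$, then $b(x,v,\cdot,\cdot)$ has constant sign on $U_r(v)$ and its modulus is at least $t/2$ there. By \eqref{GQ} and \eqref{Ur},
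\[
2[\Q](x,v)\ge|G(\phi_r^1,\phi_r^2)(x,v)|\ge c'\,t\,r^{2n-1}.
\]
The chords with $|v-v_0|<r$ that pass within $r/2$ of $x_0$ form a set of positive measure. Each spends a time at least $c'r$ within distance $r$ of $x_0$. Hence $D\ge c''t\,r^{2n}=c'''t^{(2n+\alpha)/\alpha}$, and \eqref{hol} follows from \eqref{lip}.

To see that the exponent is optimal, take $b_2=0$. Let $b_1$ be a smooth bump of height $r^\alpha$ and width $r$ at $z_0$, plus its reflection in $\sigma$. The $C^\alpha$ norms and the constant $M$ stay bounded as $r\to0$. Since $[\Q]\le2\iint|b_1|\,d\sigma\,du$, we have $D\le Cr^{2n+\alpha}$. The upper bound in \eqref{lip} now excludes any larger exponent. \qed

\section{Determination from one measurement}\label{sec:one}

We absorb $\eps$ into the kernel. For $L\in\mathbb N$, let $\mathcal K_L$ be the set of kernels $B(v,u,\omega)$ that satisfy $|B|\le L\bar B$ and are admissible with $M=10^{-6}/\diam\Omega$ and some $\eta$. For these kernels we may take $\eps=1$ in \eqref{mild}. If $B\in\mathcal B$ and $\eps\le\eps_0$, then $\eps B\in\mathcal K_L$ for large $L$. Every $B\in\mathcal K_L$ satisfies $|b|\le L\bar b$, where $\bar b$ is the symmetrized kernel of $\bar B$. Consequently every solution satisfies
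\begin{equation}\label{speed}
|\Q f(x,u)|\le1250L\,\bar\nu(u).
\end{equation}

The plan is as follows. On a short chord near the boundary, the measurement determines both the solution and the mean of its collision term, up to small errors. We perturb the datum differently on three such chords and take a second difference. This isolates the gain term of the perturbation, provided that $E[f]$ and $R[f]$ are nearly the same on the three chords. We first establish this property, uniformly in the kernel.

\subsection{A continuity lemma}
We say that a sequence of functions $w_k$ on $\D$ is \emph{regular at} $x\in\overline\Omega$ if, for every sequence $y_k\to x$ in $\Omega$,
\[
w_k(y_k,u)-w_k(x,u)\to0\quad\text{for a.e.\ }u .
\]
For a.e.\ $u$ both terms are defined when $k$ is large, because $\D$ is relatively open.

\begin{lemma}\label{lem:cont}
Let $B_k\in\mathcal K_L$ and $h_k\in\HH$, and let $f_k$ be the corresponding solutions. Suppose that $(V_{h_k})$ is regular at every point of $\Omega$. Then $(E_k[f_k])$ and $(R_k[f_k])$ are regular at every point of $\overline\Omega$.
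\end{lemma}

\begin{proof}
Let $(w_k)$ be any sequence with $|w_k|\le25$ that is regular at every point of $\Omega$. The kernels do not depend on position and have a common majorant. So for every $u\ne0$, every $x\in\Omega$ and every sequence $y_k\to x$, dominated convergence gives
\[
G_k(w_k,w_k)(y_k,u)-G_k(w_k,w_k)(x,u)\to0,
\]
and likewise for $N_k(w_k)$. These functions are bounded by $625L\bar\nu(u)$.

Now let $x\in\overline\Omega$, $(x,u)\in\D$, and $y_k\to x$. Then $\tau_-(y_k,u)\to\tau_-(x,u)$, and $y_k-su\to x-su\in\Omega$ for $0<s<\tau_-(x,u)$. Dominated convergence along the ray shows that $(E_k[w_k])$ and $(R_k[w_k])$ are regular at $x$. In particular $(\Phi_kw_k)$ is regular at every point of $\Omega$.

By induction, $(\Phi_k^m1)_k$ is regular at every point of $\Omega$, for each $m$. By Theorem~\ref{thm:wp}, $\Phi_k^m1\to f_k$ uniformly, and uniformly in $k$. So $(f_k)$ is regular at every point of $\Omega$. It remains to take $w_k=f_k$ above.
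\end{proof}

\subsection{Short chords}
Fix a strictly convex point $x_0$, a vector $v\ne0$ tangent to $\p\Omega$ at $x_0$, and integers $L,m\geq1$. Fix also $\phi\in C_0(\R^n)$ with $|\phi|\le1$ and $\phi(v)=0$.

Given $h\in\HH$ and $B^1,B^2\in\mathcal K_L$, let $f^1,f^2$ be the solutions, and put $e(u)=E^1[f^1](x_0,u)$. This function is defined a.e., and $0<e\le2$. Let $P$ be the set of $h\in\HH$ such that, for all $B^1,B^2\in\mathcal K_L$, the condition
\begin{equation}\label{same}
f^1=f^2\quad\text{on }\{(x,u)\in\Gamma_+^\circ:|x-x_0|<1/m\}
\end{equation}
implies
\begin{equation}\label{small}
\big|(G^1-G^2)(e\phi,e\phi)(v)\big|\le1/m .
\end{equation}

\begin{proposition}\label{prop:dense}
The interior of $P$ is dense in $\HH$.
\end{proposition}

\begin{proof}
Let $0<a<\frac12$ and let $h\in\HH$ satisfy $1+a\le h\le2-a$. It suffices to find an interior point of $P$ within distance $a$ of $h$.

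\emph{Step 1: the perturbed data.} For small $t>0$, consider the chord of $\Omega$ through $x_0-tn(x_0)$ parallel to $v$. By strict convexity it meets $\p\Omega$ transversally at both ends, and its length tends to zero with $t$. Its distance from $x_0$ is $t$. Choose such chords $\ell_l$, $l\geq1$, with parameters $t_l\to0$ and entry points $x_l^-$, so that
\[
h(x_l^-,v)\to c\ \text{ for some }c,\qquad r_{l+1}<t_l/l,\quad\text{where }r_l=\sup_{y\in\ell_l}|y-x_0| .
\]
The intervals $I_l=[t_l/l,r_l]$ are then pairwise disjoint. For each $k\geq1$ choose a continuous function $\chi_k:[0,\infty)\to[-1,1]$ such that
\[
\chi_k=j\ \text{ on }I_{3k+j}\quad(j=-1,0,1),\qquad\chi_k=0\ \text{ on }[2r_{3k-1},\infty).
\]
Define
\[
h_k(y,u)=h(y,u)+a\,\phi(u)\,\chi_k\big(|\Pi_u(y-x_0)|\big).
\]
Then $h_k\in\HH$ and $\|h_k-h\|_\infty\le a$. We claim that some $h_k$ is an interior point of $P$.

Suppose not. Then there are $\tilde h_k\in\HH$ with $\|\tilde h_k-h_k\|_\infty\le1/k$, and kernels $B_k^1,B_k^2\in\mathcal K_L$, for which \eqref{same} holds and \eqref{small} fails. Denote the corresponding solutions by $f_k^1,f_k^2$. The quantity $|\Pi_u(y-x_0)|$ is constant along lines with direction $u$. Hence
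\begin{equation}\label{Vk}
V_{\tilde h_k}(y,u)=V_h(y,u)+a\,\phi(u)\,\chi_k\big(|\Pi_u(y-x_0)|\big)+O(1/k).
\end{equation}
If $x\in\Omega$ and $u$ is not parallel to $x-x_0$, the middle term vanishes for $y$ near $x$ and $k$ large. Since $V_h$ is continuous on $\D$, the sequence $(V_{\tilde h_k})$ is regular at every point of $\Omega$. So Lemma~\ref{lem:cont} applies. Put $e_k=E_k^1[f_k^1](x_0,\cdot)$ and
\[
\psi_k^j=e_k\,\big(V_h(x_0,\cdot)+ja\phi\big)+R_k^1[f_k^1](x_0,\cdot),\qquad j=-1,0,1 .
\]
These functions of the velocity are defined a.e.\ and are uniformly bounded.

\emph{Step 2: the solutions on the chords.} Fix $j$ and take arbitrary points $y_k\in\ell_{3k+j}$. We claim that, for $i=1,2$,
\begin{equation}\label{claim}
\Q_k^if_k^i(y_k,v)-\big[G_k^i(\psi_k^j,\psi_k^j)-cN_k^i(\psi_k^j)\big](v)\to0 .
\end{equation}
It is enough to prove this along subsequences on which $\widehat{y_k-x_0}$ converges.

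Let $u$ not be parallel to the limit. Then $|\Pi_u(y_k-x_0)|/|y_k-x_0|$ stays bounded away from zero, so $|\Pi_u(y_k-x_0)|\in I_{3k+j}$ for large $k$. By \eqref{Vk},
\[
V_{\tilde h_k}(y_k,u)\to V_h(x_0,u)+ja\phi(u)\quad\text{for a.e.\ }u .
\]
Now use $f_k^1=E_k^1[f_k^1]V_{\tilde h_k}+R_k^1[f_k^1]$ and Lemma~\ref{lem:cont} at $x_0$. For $i=1$ we obtain
\begin{equation}\label{fk}
f_k^i(y_k,u)-\psi_k^j(u)\to0\quad\text{for a.e.\ }u .
\end{equation}

To get \eqref{fk} for $i=2$, we compare the two solutions. If $n(x_0)\cdot u<0$, then $\tau_-(y_k,u)\to0$, and the solutions agree at the entry point. If $(x_0,u)\in\Gamma_+^\circ$, then $\tau_+(y_k,u)\to0$, and for large $k$ the solutions agree at the exit point by \eqref{same}. These two cases cover a.e.\ $u$. In both, \eqref{speed} gives $f_k^1(y_k,u)-f_k^2(y_k,u)\to0$.

At the velocity $v$ itself, \eqref{speed} and $\phi(v)=0$ give
\[
f_k^i(y_k,v)=\tilde h_k(x^-_{3k+j},v)+o(1)\to c .
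\]
Together with \eqref{fk}, dominated convergence with the majorant $L\bar b(v,\cdot,\cdot)\mu$ now proves \eqref{claim}.

\emph{Step 3: a second difference.} The points $y_k$ were arbitrary, so \eqref{claim} holds uniformly on the chords $\ell_{3k+j}$. For large $k$, the functions $f_k^1(\cdot,v)$ and $f_k^2(\cdot,v)$ agree at both ends of $\ell_{3k+j}$. By \eqref{mild}, the mean of $(\Q_k^1f_k^1-\Q_k^2f_k^2)(\cdot,v)$ over this chord is zero. With $G_k=G_k^1-G_k^2$ and $N_k=N_k^1-N_k^2$, we conclude that
\[
\theta_k^j:=\big[G_k(\psi_k^j,\psi_k^j)-cN_k(\psi_k^j)\big](v)\to0,\qquad j=-1,0,1 .
\]
Since $\psi_k^j=\psi_k^0+ja\,e_k\phi$,
\[
2a^2\,G_k(e_k\phi,e_k\phi)(v)=\theta_k^1+\theta_k^{-1}-2\theta_k^0\to0 .
\]
This contradicts the failure of \eqref{small} for every $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}
Let $\mathcal T$ be the set of pairs $(x_0,v)$ with $x_0$ strictly convex and $v\ne0$ tangent at $x_0$. Choose a countable dense subset $\mathcal T_0\subset\mathcal T$. For each $(x_0,v)\in\mathcal T_0$, choose a countable dense subset of
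\[
\{\phi\in C_0(\R^n):|\phi|\le1,\ \phi(v)=0\}.
\]
Let $\HH_*$ be the intersection of the interiors of the sets $P$, over all these $(x_0,v,\phi)$ and all $L,m\in\mathbb N$. By Proposition~\ref{prop:dense} and Baire's theorem, $\HH_*$ is a dense $G_\delta$ set.

Let $h\in\HH_*$ and $(x_0,v)\in\mathcal T_0$. Suppose that the two measurements agree for $x$ near $x_0$. Choose $L$ with $\eps B_1,\eps B_2\in\mathcal K_L$. Then \eqref{same} holds for all large $m$, and hence so does \eqref{small}. The function $e$ does not depend on $m$ or $\phi$. Therefore
\[
\iint(b_1-b_2)(v,u,\sigma)\,\mu(u)\,e(u')e(v')\,\phi(u')\phi(v')\,d\sigma\,du=0
\]
for all the chosen $\phi$. By approximation this extends to all bounded Borel $\phi$. The factor $e(u')e(v')$ is positive, bounded and even in $\sigma$. So Lemma~\ref{lem:inj} gives
\begin{equation}\label{atv}
b_1(v,\cdot,\cdot)=b_2(v,\cdot,\cdot)\quad\text{a.e.}
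\end{equation}

In case (2), $b_j(v,v+z,\sigma)$ does not depend on $v$, so \eqref{atv} is needed for one $v$ only. The given neighborhood contains the base point of some pair in $\mathcal T_0$. This proves (2).

For (1), we check that the vectors $v$ occurring in $\mathcal T_0$ are dense in $\R^n$. Given $w\ne0$, take a unit vector $\zeta\perp w$. Let $x_T$ be a point of $\overline\Omega$ farthest from $-T\zeta$. At $x_T$ the domain is touched by a sphere that encloses it, so $x_T$ is strictly convex. Its normal is $\widehat{x_T+T\zeta}$, which tends to $\zeta$ as $T\to\infty$. Thus the projections of $w$ onto the tangent planes at $x_T$ converge to $w$.

Hence \eqref{atv} holds for a dense set of $v$. By \eqref{b} and the definition of $\mathcal B$, the maps $v\mapsto b_j(v,v+\cdot,\cdot)$ are continuous into $L^1_{\rm loc}$. So \eqref{atv} holds for every $v$. \qed

\begin{remark}\label{rem:finite}
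Independence of $x$ cannot simply be dropped from Theorem~\ref{thm:one}. Let $B$ be admissible, and let $f_1,\dots,f_J$ be the solutions for $J$ data with amplitudes at most $\eps_0/2$. Take a closed ball $U\subset\{|v|>\eta\}$ and disjoint balls $U_0,\dots,U_J$, and put $B^i=\mathbf 1_U(v)\mathbf 1_{U_i}(u)$. At each $(x,v)$, the $J$ linear equations
\[
\sum_{i=0}^Jc_i\,\Q^if_j(x,v)=0,\qquad j=1,\dots,J,
\]
have a solution $c(x,v)\in\R^{J+1}$ of unit length. Gaussian elimination makes it Borel in $(x,v)$. For small $t\ne0$, the kernel $B+t\sum_ic_iB^i$ is admissible with constant $2M$ and has the same solutions $f_1,\dots,f_J$. Its symmetrized kernel differs from $b$ on a set of positive measure.
\end{remark}

\end{document}
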